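\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exact Order of Convergence of the Uncorrected SR1 Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known local convergence theorems for the Symmetric Rank-1 (SR1) algorithm either modify the algorithm or assume that its iterates behave well. We analyze the algorithm itself, with unit steps and without correction or skipping. Let $x_*$ be a nondegenerate minimizer of a $C^3$ function of $n\ge2$ variables whose third derivative at $x_*$ is nonzero. For almost every symmetric initial matrix, and for all starting points within distance $r$ of $x_*$ except a fraction that tends to zero with $r$, SR1 never breaks down and its $k$-th error is at most $r^{\tau^{k-n}/2}$, where $\tau^{n+1}=\tau^n+1$. The order $\tau$ is exact, the matrices converge to the Hessian, and the step directions approach a cycle of period $n+2$. A similar result holds for every non-quadratic analytic function. The condition on higher derivatives cannot be dropped: we construct a $C^\infty$ strongly convex function on which SR1 breaks down from most starting points in a sequence of balls shrinking to the minimizer.
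\end{abstract}

\section{Introduction}

This paper concerns the local convergence of the SR1 quasi-Newton method. For BFGS and DFP, local superlinear convergence goes back to \citet{bdm}, and explicit rates were found by \citet{rn-new,rn-rates} and \citet{jm}. SR1 has resisted such an analysis. Its update divides by a number that has no definite sign and can vanish, and its matrices can become singular \citep[Section~6.2]{nw}.

One line of work assumes these difficulties away. \citet{cgt} proved that the SR1 matrices converge to the Hessian, provided that the iterates converge, the steps are uniformly linearly independent, and the normalized denominators stay away from zero. \citet{ks} proved local convergence under a uniform independence assumption. \citet{kbs} and \citet{bks} obtained $(n+1)$-step superlinear convergence without independence, but assumed bounded matrices and the condition on the denominators. All of these hypotheses concern the unknown output of the algorithm.

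A second line of work changes the algorithm. Greedy and random variants update along auxiliary directions and use Hessian information \citep{rn-greedy,lyz}. Other variants modify the update \citep{spellucci} or regularize the model \citep{wfo}. Closest to this paper, \citet{ye} keep the classical secant pairs, start from $G_0=L\cdot I$, and enlarge the matrix before every update so that it dominates the Hessian. For this corrected method they prove the rate $(4n\ln(e\kappa)/k)^{k/2}$, where $L$ is the smoothness constant and $\kappa$ the condition number. Their analysis of the uncorrected method is limited to quadratics, and they leave open the case in which $G_0$ does not dominate the Hessian.

The basic questions have therefore remained open. Does SR1 itself converge on non-quadratic functions, and how fast? We answer them for generic initial data. Our contributions are the following.
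\begin{enumerate}
\item Suppose that the first nonzero Taylor term of $f$ at $x_*$ beyond the quadratic one has degree $m$. For almost every initial matrix, and with probability tending to one as the starting point approaches $x_*$, uncorrected SR1 is well defined and
\[
\norm{x_{k+1}-x_*}\asymp\norm{x_k-x_*}\,\norm{x_{k-n}-x_*}^{m-2}\qquad(k\ge n).
\]
The convergence is Q-superlinear and doubly exponential. Its exact order is the positive root of $\tau^{n+1}=\tau^n+m-2$ (Theorems~\ref{thm:rate}--\ref{thm:main}). The initial matrix need not be close to the Hessian, dominate it, or be positive definite.
\item The step directions converge to an $(n+2)$-periodic sequence in which non-adjacent directions are conjugate. The assumptions of \citet{cgt} thus become conclusions, and the matrices converge to the Hessian. When $G_0$ dominates the Hessian, the standard line search and trust-region versions have the same order (Corollary~\ref{cor:safe}).
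\item No such theorem holds for all smooth strongly convex functions. We give a $C^\infty$ example on which SR1 with $G_0=L\cdot I$ breaks down with probability tending to one along a sequence of shrinking balls (Theorem~\ref{thm:bad}). Hence the correction cannot be removed from the theorem of \citet{ye}, even if a null set of starting points is excluded.
\end{enumerate}
To our knowledge, this is the first convergence rate for the unmodified algorithm on general non-quadratic functions that makes no assumption on the generated sequences.

\subsection{Organization}
Section~\ref{sec:update} collects properties of the update, and Section~\ref{sec:quad} introduces the periodic configurations through the quadratic case. Section~\ref{sec:gen} proves the convergence theorems, and Section~\ref{sec:bad} gives the counterexample. Section~\ref{sec:disc} compares our results with earlier rates and states their limits. Section~\ref{sec:conc} concludes.

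\subsection{Notation}
Throughout, $n\ge2$, $f\in C^1(\RR^n)$, and $x_*$ is a stationary point with $A=\nabla^2f(x_*)\succ0$. SR1 is invariant under affine changes of variables. Unless stated otherwise, we use the coordinates $A^{1/2}(x-x_*)$, in which
\[
x_*=0,\qquad A=I,\qquad f(x)=\tfrac12\norm{x}^2+h(x).
\]
Euclidean norms and inner products in these coordinates are $A$-norms and $A$-inner products in the original ones. For unit vectors, let $\dist(u,w)=\min\{\norm{u-w},\norm{u+w}\}$.

Our estimates depend on a conditioning parameter $\Lambda\ge2$ and on the degree $m$. We write $a=O(b)$ if $\norm{a}\le\Lambda^Nb$ for an exponent $N$ that depends only on $n$ and $m$. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$. A number is \emph{small} if it is at most $\Lambda^{-N}$ for a sufficiently large such $N$. Hidden constants never depend on the iteration counter.

\section{SR1 Update}\label{sec:update}

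\begin{algorithm}[ht]
\caption{Uncorrected SR1}\label{alg}
\begin{algorithmic}[1]
\STATE Choose $x_0$ and a symmetric matrix $G_0$.
\FOR{$k=0,1,\dots$}
\STATE Set $s_k=-G_k^{-1}\nabla f(x_k)$, $x_{k+1}=x_k+s_k$ and $y_k=\nabla f(x_{k+1})-\nabla f(x_k)$.
\STATE Set $G_{k+1}=G_k+\dfrac{(y_k-G_ks_k)(y_k-G_ks_k)^\top}{s_k^\top(y_k-G_ks_k)}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} stops if it finds a stationary point. It \emph{breaks down} if $G_k$ is singular, or if the denominator vanishes while $y_k\ne G_ks_k$. Put
\[
g_k=\nabla f(x_k),\qquad p_k=\nabla h(x_k),\qquad d_k=p_{k+1}-p_k,\qquad E_k=G_k-I,
\]
and let $r_k=\norm{x_k}$, $u_k=x_k/r_k$ and $\theta_k=r_{k+1}/r_k$. Since $y_k-G_ks_k=g_{k+1}$, we have
\begin{align}
x_{k+1}&=G_k^{-1}(E_kx_k-p_k), & g_{k+1}&=d_k-E_ks_k,\label{eq:x}\\
E_{k+1}&=E_k+\frac{g_{k+1}g_{k+1}^\top}{s_k^\top g_{k+1}}, & E_{k+1}s_k&=d_k.\label{eq:E}
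\end{align}

The first lemma is the classical hereditary property of the update.

\begin{lemma}\label{lem:exact}
Let $M_0$ be symmetric. For $0\le k<n$, suppose that $b_k=M_ka_k$, $a_k^\top b_k\ne0$ and $M_{k+1}=M_k-b_kb_k^\top/(a_k^\top b_k)$. Then $b_k^\top a_j=0$ for $j<k$, $M_n=0$, and
\[
\det(a_0,\dots,a_{n-1})\det(b_0,\dots,b_{n-1})=\prod_{k<n}a_k^\top b_k.
\]
\end{lemma}
\begin{proof}
If $M_ka_j=0$ for all $j<k$, then $b_k^\top a_j=a_k^\top M_ka_j=0$, and so $M_{k+1}a_j=0$ for all $j\le k$. By induction the matrix $(b_k^\top a_j)$ is triangular, which gives the product formula. Thus the $a_j$ form a basis, and $M_n$ annihilates it.
\end{proof}

The first estimate in the next lemma adapts Lemma~1 of \citet{cgt}. The second shows that certain entries of $E_k$ are preserved to second order. It will give \emph{lower} bounds on the error of the approximation.

\begin{lemma}\label{lem:memory}
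Let $i<k$, and suppose that $\norm{d_l}\le\varepsilon\norm{s_l}$ and $0<\norm{s_l}\norm{g_{l+1}}\le\Gamma|s_l^\top g_{l+1}|$ for $i\le l<k$. Put $B=2(1+\Gamma)^{k-i}$. Then, for $i\le j<k$,
\begin{align}
\norm{E_ks_j}&\le B\varepsilon\norm{s_j},\label{eq:mem1}\\
|s_i^\top E_ks_j-s_i^\top d_j|&\le\Gamma B^2\varepsilon^2\norm{s_i}\norm{s_j}\sum_{l=j+1}^{k-1}\frac{\norm{s_l}}{\norm{g_{l+1}}}.\label{eq:mem2}
\end{align}
\end{lemma}
\begin{proof}
For $j<l\le k$, let $z_l=\norm{E_ls_j}/(\varepsilon\norm{s_j})$. By \eqref{eq:E}, $z_{j+1}\le1$. By \eqref{eq:x}, for $j<l<k$,
\begin{equation}\label{eq:cross}
|g_{l+1}^\top s_j|=|d_l^\top s_j-s_l^\top E_ls_j|\le(1+z_l)\,\varepsilon\norm{s_l}\norm{s_j}.
\end{equation}
The update now gives $1+z_{l+1}\le(1+\Gamma)(1+z_l)$. Hence $1+z_l\le B$, which proves \eqref{eq:mem1}. Finally,
\[
s_i^\top E_ks_j-s_i^\top d_j=\sum_{l=j+1}^{k-1}\frac{(g_{l+1}^\top s_i)(g_{l+1}^\top s_j)}{s_l^\top g_{l+1}},
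\]
and \eqref{eq:cross}, applied to both $i$ and $j$, proves \eqref{eq:mem2}.
\end{proof}

\section{Unconstrained Quadratic Minimization}\label{sec:quad}

Let $h=0$. Starting from the point $X_0=\xi$ and the matrix $I+Q$, and writing $Q_0=Q$, the first $n$ iterations are
\begin{equation}\label{eq:stage1}
S_k=-(I+Q_k)^{-1}X_k,\qquad X_{k+1}=X_k+S_k=-Q_kS_k,\qquad Q_{k+1}=Q_k+\frac{X_{k+1}X_{k+1}^\top}{S_k^\top X_{k+1}}.
\end{equation}
They can be carried out if the numbers
\begin{equation}\label{eq:T1}
\det(I+Q_k),\qquad S_k^\top X_{k+1}\qquad(0\le k<n)
\end{equation}
are nonzero. In that case Lemma~\ref{lem:exact} shows that $S_0,\dots,S_{n-1}$ is a basis and that $Q_n=0$. The next step then reaches the minimizer.

A \emph{Napier cycle} is a sequence $(w_j)_{j\in\mathbb Z}$ of unit vectors in $\RR^n$ such that
\[
w_{j+n+2}=w_j,\qquad w_j^\top w_{j+1}\ne0,\qquad w_i^\top w_j=0\quad\text{for }2\le|i-j|\le n.
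\]
Its \emph{margin} is $\min_j|w_j^\top w_{j+1}|$. We borrow the name from \citet{imhof}, who studied these configurations in hyperbolic geometry. For $n=3$ they describe Gauss's \emph{pentagramma mirificum}.

\begin{lemma}\label{lem:cycle}
Let $w_0,\dots,w_n$ be unit vectors with $w_i^\top w_j=0$ for $|i-j|\ge2$ and $|w_j^\top w_{j+1}|\ge\gamma>0$. Then $|\det(w_0,\dots,w_{n-1})|$ and $|\det(w_1,\dots,w_n)|$ are at least $\gamma^n$. If $w_{n+1}$ is a unit normal to $w_1,\dots,w_{n-1}$, then the periodic extension of $w_0,\dots,w_{n+1}$ is a Napier cycle of margin at least $\gamma^n$.
\end{lemma}
\begin{proof}
The matrix $(w_{i+1}^\top w_j)_{0\le i,j<n}$ is triangular. So the product of the two determinants has modulus at least $\gamma^n$, while each has modulus at most one. Moreover, $|w_{n+1}^\top w_n|\ge|\det(w_1,\dots,w_n)|$ and $|w_{n+1}^\top w_0|\ge|\det(w_0,\dots,w_{n-1})|$. The required orthogonality holds by construction.
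\end{proof}

Napier cycles exist: normalize $e_1,\ e_1+e_2,\dots,e_{n-1}+e_n,\ e_n$ and apply the lemma. The lemma also shows that any $n$ consecutive vectors of a cycle of margin at least $1/\Lambda$ have $|\det|\asymp1$. We will combine this with the following fact, which is seen by expanding in the dual basis.
\begin{quote}
(F) Let $b_1,\dots,b_n=O(1)$ satisfy $|\det(b_1,\dots,b_n)|\asymp1$. If two unit vectors $u,u'$ have inner products $O(\delta)$ with each of $b_1,\dots,b_{n-1}$, then $\dist(u,u')=O(\delta)$.
\end{quote}

Every Napier cycle is followed by some run on the quadratic.

\begin{lemma}\label{lem:realize}
Let $(w_j)$ be a Napier cycle of margin at least $1/\Lambda$. For small $t>0$, there are $\xi$ and a symmetric $Q=O(t)$ such that the numbers \eqref{eq:T1} are nonzero and $X_k=t^k(w_k+O(t))$ for $0\le k\le n$.
\end{lemma}
\begin{proof}
Define
\[
S_k=-t^kw_k,\qquad X_k=\sum_{j=k}^nt^jw_j,\qquad Q_k=-\sum_{l=k}^{n-1}\frac{X_{l+1}X_{l+1}^\top}{S_l^\top X_{l+1}}.
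\]
Here $S_l^\top X_{l+1}=-t^{2l+1}w_l^\top w_{l+1}\ne0$. Thus $Q_k=O(t)$, and $I+Q_k$ is invertible. Since $X_{l+1}^\top S_k=0$ for $l>k$, we have $Q_kS_k=-X_{k+1}$ and $(I+Q_k)S_k=-X_k$. So these sequences solve \eqref{eq:stage1}.
\end{proof}

\section{Minimization of General Functions}\label{sec:gen}

\begin{assumption}\label{ass}
There is a nonzero homogeneous polynomial $P$ of degree $m\ge3$ such that $\nabla h(x)=\nabla P(x)+o(\norm{x}^{m-1})$ as $x\to0$.
\end{assumption}

This holds with $m=3$ for every $C^3$ function with $\nabla^3f(x_*)\ne0$. It holds with some $m$ for every real analytic function that is not quadratic. Put $q=m-2$, let $\tau>1$ be the positive root of $\tau^{n+1}=\tau^n+q$, and define
\[
\omega(r)=r+\sup_{0<\norm{x}\le\sqrt r}\frac{\norm{\nabla h(x)-\nabla P(x)}}{\norm{x}^{m-1}}.
\]
Then $\omega(r)\to0$ as $r\to0$. If $f$ is $C^{m+1}$, then $\omega(r)\le C\sqrt r$ for $r$ near zero.

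The idea of the proof is as follows. Each update leaves an error of size $r_j^q$ along its own step. Once the $r_j$ decrease quickly, the oldest of the last $n$ errors dominates, so $E_k$ is nearly of rank one. Its range is orthogonal to the $n-1$ most recent steps, and it fixes the direction of the next iterate. This rule generates a Napier cycle, and the cycle keeps the denominators away from zero. We first show that this regime sustains itself, and then that generic runs enter it by iteration $2n+1$.

\subsection{The Periodic Regime}

\begin{lemma}\label{lem:trap}
Let $(w_j)$ be a Napier cycle of margin at least $1/\Lambda$, and let $\eta>0$ be small. Suppose that Algorithm~\ref{alg} has produced $x_j\ne0$ and $G_j$ for $j\le k_0$, where $k_0\ge n$. Assume that, for $0<\norm{x}\le r_{k_0-n}$,
\begin{equation}\label{eq:H}
\begin{aligned}
\norm{\nabla h(x)}&\le\Lambda\norm{x}^{q+1},\\
|x^\top\nabla h(x)|&\ge\norm{x}^{q+2}/\Lambda\quad\text{if }\dist(x/\norm{x},w_j)\le1/\Lambda\text{ for some }j.
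\end{aligned}
\end{equation}
Assume also that
\begin{equation}\label{eq:entry}
\dist(u_j,w_j)\le\eta\quad(k_0-n\le j\le k_0),\qquad r_{k_0-n}^q/\eta\le\theta_j\le\eta^2\quad(k_0-n\le j<k_0).
\end{equation}
Then the algorithm never breaks down, and for all $k\ge k_0$,
\[
r_{k+1}\asymp r_kr_{k-n}^q,\qquad E_k=O(r_{k-n}^q),\qquad \theta_k\le\theta_{k-1}/2,\qquad\dist(u_k,w_k)=O(\eta).
\]
Moreover, $\dist(u_k,\bar w_k)\to0$ for some Napier cycle $(\bar w_j)$.
\end{lemma}
\begin{proof}
We prove by induction on $k\ge k_0$ that the nonzero iterates and the matrices are defined up to index $k$, and that
\begin{itemize}
\item[(a)] $\dist(u_j,w_j)\le\sqrt\eta$ for $k_0-n\le j\le k$;
\item[(b)] $\theta_j\le\theta_{j-1}/2$ for $k_0\le j<k$;
\item[(c)] $r_{k-n}^q\le\eta\theta_j$ for $k-n\le j<k$.
\end{itemize}
These hold at $k_0$. Assume them at $k$, and put $\delta_k=2^{k_0-k}\eta^2$. By (b) and (c), the numbers $r_{k-n}^q$ and $\theta_j$, $k-n\le j<k$, are all $O(\delta_k)$.

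\emph{Step 1: the matrix is nearly of rank one.}
For $k-n\le j<k$, \eqref{eq:H} gives
\begin{equation}\label{eq:basic}
\sigma_j:=\frac{s_j}{r_j}=-u_j+O(\theta_j),\quad g_{j+1}=r_{j+1}(u_{j+1}+O(\eta^2)),\quad d_j=-p_j+O(\theta_jr_j^{q+1}).
\end{equation}
By (a) and the bound on the margin, $|s_j^\top g_{j+1}|\asymp r_jr_{j+1}$. Hence Lemma~\ref{lem:memory} applies from every index $i$ with $k-n\le i<k$, with $\Gamma=O(1)$ and $\varepsilon=O(r_i^q)$. It gives
\begin{equation}\label{eq:graded}
E_k\sigma_j=O(r_j^q)\qquad(k-n\le j<k).
\end{equation}
For $i=k-n$, it also gives
\[
a:=\sigma_i^\top E_k\sigma_i=\frac{x_i^\top p_i}{r_i^2}+O(\theta_ir_i^q)+O\Big(r_i^{2q}\sum_{l=i+1}^{k-1}\theta_l^{-1}\Big).
\]
Both error terms are $O(\eta r_i^q)$, the second by (c). Therefore \eqref{eq:H} yields $|a|\asymp r_{k-n}^q$.

By (a), the vectors $\sigma_{k-n},\dots,\sigma_{k-1}$ have $|\det|\asymp1$. Let $z$ be the vector of the dual basis with $z^\top\sigma_{k-n}=1$ and $z^\top\sigma_j=0$ for $k-n<j<k$. Then $\norm{z}\asymp1$. By \eqref{eq:graded} and symmetry, every entry $\sigma_j^\top E_k\sigma_l$ other than $a$ is $O(r_{k-n+1}^q)=O(\delta_k|a|)$. Thus
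\begin{equation}\label{eq:rankone}
E_k=a\,(zz^\top+O(\delta_k)).
\end{equation}

\emph{Step 2: the next iterate.}
By \eqref{eq:rankone}, $G_k$ is invertible and $G_k^{-1}=I+O(\delta_k)$. Also $p_k=O(r_k^{q+1})=O(\delta_k|a|r_k)$. So \eqref{eq:x} gives
\[
x_{k+1}=a\,r_k\big((z^\top u_k)z+O(\delta_k)\big).
\]
The vector $w_{k+1}$ is orthogonal to $w_{k-n+1},\dots,w_{k-1}$. By (a) and (F), $\dist(z/\norm{z},w_{k+1})=O(\sqrt\eta)$, and hence $|z^\top u_k|\asymp1$. It follows that
\begin{equation}\label{eq:next}
\theta_k\asymp r_{k-n}^q,\qquad u_{k+1}^\top u_j=O(\delta_k)\quad(k-n<j<k).
\end{equation}
Now (c) gives $\theta_k=O(\eta\theta_{k-1})$, which proves (b) at $k+1$. Further, $r_{k-n+1}^q\le\eta^2r_{k-n}^q=O(\eta^2\theta_k)$, so $r_{k-n+1}^q\le\eta\theta_k$. The other inequalities in (c) at $k+1$ follow from $r_{k-n+1}\le r_{k-n}$.

\emph{Step 3: the directions do not drift.}
Let $D_j=\dist(u_j,w_j)$. We use \eqref{eq:next} at all times from $k_0$ to $k$. Together with (F), it gives
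\[
D_j=O\Big(\eta^2+\max_{j-n\le l\le j-2}D_l\Big)\qquad(k_0<j\le k+1).
\]
Applying this at most $n$ times shows that $D_j=O(\eta)$ for $j\le\min\{k_0+n,k+1\}$.

Next let $j\ge k_0-1$ with $j+n+2\le k+1$. By \eqref{eq:next} at times $j+1,\dots,j+n-1$, the vector $u_j$ has inner products $O(\delta_j)$ with $u_{j+2},\dots,u_{j+n}$. By \eqref{eq:next} at time $j+n+1$, so does $u_{j+n+2}$. Hence (a) and (F) give
\begin{equation}\label{eq:period}
\dist(u_{j+n+2},u_j)=O(\delta_j).
\end{equation}
We sum \eqref{eq:period} along a residue class modulo $n+2$, starting from an index in $[k_0-1,k_0+n]$. Since $(w_j)$ is periodic and $\sum_{j\ge k_0-1}\delta_j=4\eta^2$, we obtain $D_{k+1}=O(\eta)$, with a constant independent of $k$. This proves (a) at $k+1$.

Now \eqref{eq:basic} holds for $j=k$, so $|s_k^\top g_{k+1}|\asymp r_kr_{k+1}\ne0$. Thus $G_{k+1}$ is defined, and the induction is complete.

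By \eqref{eq:period}, the lines $\RR u_j$ converge along each residue class. The limits satisfy the orthogonality relations by \eqref{eq:next}. Adjacent limits are not orthogonal, because they lie within $O(\eta)$ of the corresponding $w_j$.
\end{proof}

\subsection{The First $2n+1$ Iterations}

Let $x_0=r\xi$ and $G_0=I+Q$. We describe the leading terms of the run as $r\to0$. The first $n$ iterations are governed by \eqref{eq:stage1}. Let $R_n$ be the symmetric matrix determined by
\[
S_i^\top R_nS_j=S_i^\top\big(\nabla P(X_{j+1})-\nabla P(X_j)\big)\qquad(0\le i\le j<n).
\]
Continue with
\begin{equation}\label{eq:stage2}
\begin{gathered}
X_{n+1}=R_nX_n-\nabla P(X_n),\qquad X_{k+1}=R_kX_k\quad(n<k\le2n),\\
R_{k+1}=R_k-\frac{X_{k+1}X_{k+1}^\top}{X_k^\top X_{k+1}}\quad(n\le k\le2n).
\end{gathered}
\end{equation}
Finally, let $X_{2n+2}$ be the generalized cross product of the $n-1$ vectors $X_{n+2},\dots,X_{2n}$. The \emph{tests} of $(P,Q,\xi)$ are the numbers \eqref{eq:T1}, followed by
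\begin{equation}\label{eq:T2}
X_k^\top X_{k+1}\quad(n\le k\le2n),\qquad P(X_j)\quad(n+1\le j\le2n+2).
\end{equation}
A test is \emph{passed} if it is nonzero.

Every division in these recursions is by a product of earlier tests. For $R_n$, this follows from the product formula in Lemma~\ref{lem:exact}. By induction, the $i$-th test has the form $\pi_i/(\pi_1\cdots\pi_{i-1})^{a_i}$, where $a_i\ge0$ is an integer and $\pi_i$ is a polynomial in $Q$, $\xi$ and the coefficients of $P$. So all tests are passed exactly when
\[
\Delta(P,Q,\xi):=\prod_i\pi_i\ne0.
\]
The polynomial $\Delta$ depends only on $n$ and $m$.

\begin{lemma}\label{lem:start}
Let Assumption~\ref{ass} hold, and suppose that $\Delta(P,Q,\xi)\ne0$. Let $\Lambda\ge2$ bound $\norm{Q}$, $\norm{\xi}$, the moduli of the coefficients of $P$, and the reciprocal moduli of the tests. If $\omega=\omega(r)$ is small, then the run is defined up to index $2n+1$, and
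\begin{align}
x_k&=r(X_k+O(\omega)), & E_k&=Q_k+O(\omega) &&(0\le k\le n),\label{eq:exp1}\\
x_k&=r^{1+(k-n)q}(X_k+O(\omega)), & E_k&=r^q(R_k+O(\omega)) &&(n\le k\le2n+1).\label{eq:exp2}
\end{align}
The expansion of a given $x_k$ requires only the tests that are needed to define $X_k$.
\end{lemma}
\begin{proof}
All vectors and matrices in \eqref{eq:stage1} and \eqref{eq:stage2} are $O(1)$. The lower bounds on the tests then give $\norm{X_k}\asymp1$ and $\norm{S_k}\asymp1$. Also $\nabla h(x)=O(\norm{x}^{q+1})$ for $\norm{x}\le\sqrt r$. After division by $r$, each of the first $n$ iterations is therefore an $O(r^q)$ perturbation of \eqref{eq:stage1}. The denominators in \eqref{eq:stage1} have modulus at least $1/\Lambda$, so \eqref{eq:exp1} follows by induction. In particular, $p_j=r^{q+1}(\nabla P(X_j)+O(\omega))$ for $j\le n$.

Apply \eqref{eq:mem2} with $k=n$, $\Gamma=O(1)$ and $\varepsilon=O(r^q)$. For $i\le j<n$, it gives
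\[
s_i^\top E_ns_j=s_i^\top d_j+O(r^{2q+2})=r^{q+2}\big(S_i^\top R_nS_j+O(\omega)\big).
\]
Since $|\det(S_0,\dots,S_{n-1})|\asymp1$, this proves \eqref{eq:exp2} for $k=n$.

Assume \eqref{eq:exp2} for some $k$ with $n\le k\le2n$, and put $\rho=r^{1+(k-n)q}$. Then $G_k^{-1}=I+O(r^q)$. For $k>n$, we have $p_k=O(\rho^{q+1})=O(\omega r^q\rho)$. For $k=n$, we use the expansion of $p_n$ above. In both cases \eqref{eq:x} gives $x_{k+1}=r^q\rho(X_{k+1}+O(\omega))$. Hence
\[
s_k=-\rho(X_k+O(\omega)),\qquad g_{k+1}=r^q\rho(X_{k+1}+O(\omega)).
\]
The test $X_k^\top X_{k+1}$ is used only at this point, where \eqref{eq:E} yields $E_{k+1}=r^q(R_{k+1}+O(\omega))$.
\end{proof}

\subsection{Explicit Convergence Rate and Exact Order}

\begin{theorem}\label{thm:rate}
Let $f$, $Q$, $\xi$ and $\Lambda$ be as in Lemma~\ref{lem:start}. There are exponents $N_0$ and $N_1$, depending only on $n$ and $m$, with the following property. If $\omega(r)\le\Lambda^{-N_0}$, then Algorithm~\ref{alg} started from $x_0=r\xi$ and $G_0=I+Q$ never breaks down. With $K=\Lambda^{N_1}$, it satisfies the following.
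\begin{enumerate}
\item[(i)] For all $k\ge0$,
\[
\norm{x_k-x_*}\le r^{\tau^{k-n}/2}.
\]
\item[(ii)] For all $k\ge n$,
\[
K^{-1}r_kr_{k-n}^q\le r_{k+1}\le Kr_kr_{k-n}^q,\qquad\norm{G_k-\nabla^2f(x_*)}\le Kr_{k-n}^q.
\]
The convergence is Q-superlinear, and $\ln r_{k+1}/\ln r_k\to\tau$.
\item[(iii)] For all $k\ge0$, we have $|s_k^\top(y_k-G_ks_k)|\ge K^{-1}\norm{s_k}\norm{y_k-G_ks_k}$. The normalized steps $\hat s_k=s_k/\norm{s_k}$ satisfy $|\det(\hat s_k,\dots,\hat s_{k+n-1})|\ge K^{-1}$ for $k>n$, and $\dist(\hat s_k,\bar w_k)\to0$ for a Napier cycle $(\bar w_j)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:exact} to \eqref{eq:stage2}, starting from $M_0=R_{n+1}$. It shows that $X_i^\top X_j=0$ whenever $i,j\in[n+1,2n+1]$ and $|i-j|\ge2$. By Lemma~\ref{lem:cycle}, the vectors $w_j=X_j/\norm{X_j}$, $n+1\le j\le2n+2$, form one period of a Napier cycle of margin $\asymp1$. The last tests in \eqref{eq:T2} give $|P(w_j)|\asymp1$. By Euler's identity,
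\[
x^\top\nabla h(x)=\norm{x}^m\big(mP(x/\norm{x})+O(\omega)\big)\qquad(0<\norm{x}\le\sqrt r).
\]
After replacing $\Lambda$ by a fixed power, the margin is therefore at least $1/\Lambda$, and \eqref{eq:H} holds for $\norm{x}\le\sqrt r$.

Take $k_0=2n+1$, and let $\eta$ be a fixed negative power of $\Lambda$ for which Lemma~\ref{lem:trap} applies. By \eqref{eq:exp2},
\[
\dist(u_j,w_j)=O(\omega),\qquad\theta_j\asymp r^q,\qquad r_{n+1}^q/\theta_j=O(r^{q^2})
\]
for the indices in \eqref{eq:entry}. So \eqref{eq:entry} holds if $N_0$ is large enough. Lemmas~\ref{lem:trap} and~\ref{lem:start} now give the inequalities in (ii). They also give (iii), because $\hat s_k=-u_k+O(\theta_k)$ for $k\ge n$.

Choose $N_1$ so that also $r_j\le Kr$ for $j\le n$, and take $N_0\ge4N_1$. Then $K^2r\le\sqrt r$. The numbers $\zeta_k=Kr_k$ satisfy $\zeta_j\le\sqrt r$ for $j\le n$, and $\zeta_{k+1}\le\zeta_k\zeta_{k-n}^q$ for $k\ge n$. Since $\tau^{k-n}+q\tau^{k-2n}=\tau^{k-n+1}$, induction gives $\zeta_k\le r^{\tau^{k-n}/2}$. This proves (i), and then $\theta_k\to0$ by (ii).

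Finally, $\ell_k=-\ln r_k$ satisfies $\ell_{k+1}=\ell_k+q\ell_{k-n}+b_k$ with $b_k$ bounded. Every root $\lambda$ of $\lambda^{n+1}=\lambda^n+q$ obeys $|\lambda|^{n+1}\le|\lambda|^n+q$. Thus $|\lambda|\le\tau$, with equality only for $\lambda=\tau$, which is a simple root. By variation of constants, $\ell_k/\tau^k$ converges. The limit is positive by (i), so $\ell_{k+1}/\ell_k\to\tau$.
\end{proof}

It remains to show that the tests can be passed. Call $G_0$ \emph{regular for $f$} if $\Delta(P,Q,\cdot)$ is not the zero polynomial. A linear change of the original variables alters the normalized data by an orthogonal transformation, which changes the tests at most by sign. So regularity does not depend on coordinates.

\begin{theorem}\label{thm:generic}
In the original coordinates, fix any nonzero Taylor term $P$ of degree $m\ge3$.
\begin{enumerate}
\item[(i)] For every $A\succ0$, all symmetric $G_0$ outside a proper algebraic subset are regular.
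\item[(ii)] Any prescribed $G_0\succ0$, such as $L\cdot I$, is regular for all $A\succ0$ outside a closed set of measure zero.
\end{enumerate}
\end{theorem}
\begin{proof}
For a fixed unit vector $w$, almost every rotation $U$ has $P(Uw)\ne0$. Hence there is a Napier cycle with $P(w_j)\ne0$ for all $j$. Choose $\Lambda$ and a neighborhood $\mathcal U$ of $P$ among forms of degree $m$ such that the margin is at least $1/\Lambda$, and \eqref{eq:H} holds for all $x\ne0$ and all $h\in\mathcal U$. Fix a small $\eta$. Take $(Q,\xi)$ from Lemma~\ref{lem:realize}, with $t$ so small that
\[
\dist(X_j/\norm{X_j},w_j)<\eta\quad(j\le n),\qquad\norm{X_{j+1}}<\eta^2\norm{X_j}\quad(j<n).
\]
We claim that $\Delta(\tilde P,Q,\xi)\ne0$ for every $\tilde P\in\mathcal U$.

Keep $t$ fixed, run Algorithm~\ref{alg} on $\frac12\norm{x}^2+\tilde P(x)$ from $(r\xi,I+Q)$, and let $r\to0$. The tests \eqref{eq:T1} are passed, so $x_j/r\to X_j$ for $j\le n$. Therefore \eqref{eq:entry} holds already at $k_0=n$ for all sufficiently small $r$. By Lemma~\ref{lem:trap}, for $n\le k\le2n+1$ we have $\dist(u_k,w_k)=O(\eta)$, and $r_k/r^{1+(k-n)q}$ stays between two positive constants as $r\to0$.

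Let $n\le k\le2n$, and suppose that the tests preceding $X_k^\top X_{k+1}$ are passed. Then $X_k$ and $X_{k+1}$ are defined. By Lemma~\ref{lem:start}, they are the limits of the rescaled iterates. So they are nonzero, and their directions lie within $O(\eta)$ of $w_k$ and $w_{k+1}$. Hence $X_k^\top X_{k+1}\ne0$, and by induction all these tests are passed. The vectors $X_{n+2},\dots,X_{2n}$ are then independent, so $X_{2n+2}\ne0$. By (F), its direction lies within $O(\eta)$ of $w_{2n+2}$. Now \eqref{eq:H} gives $\tilde P(X_j)\ne0$ for $n+1\le j\le2n+2$. This proves the claim.

For (i), normalize $A=I$ and take $\tilde P=P$. The coefficients of $\Delta(P,Q,\cdot)$ are polynomials in $Q$, and by the claim they do not all vanish identically.

For (ii), change variables so that $G_0=I$. The normalized data are $(P\circ A^{-1/2},A^{-1}-I)$. Thus the coefficients of $\Delta$ as a polynomial in $\xi$ are real analytic functions of $A$ on the connected cone $A\succ0$. Take $A=(I+Q)^{-1}$. As $Q=O(t)$, we have $P\circ A^{-1/2}\in\mathcal U$ for sufficiently small $t$. By the claim, one of these analytic functions is not identically zero, and so its zero set is closed and null.
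\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $G_0$ be regular for $f$, as almost every symmetric matrix is. Draw $x_0$ uniformly from the ball $\{x:\norm{x-x_*}_A\le r\}$. Then, with probability at least $1-C\omega(r)^c$, Algorithm~\ref{alg} never breaks down and satisfies (i)--(iii) of Theorem~\ref{thm:rate}. Here $c>0$ depends only on $n$ and $m$, and $C$ depends only on $A$, $P$ and $G_0$.
\end{theorem}
\begin{proof}
Write $x_0=r\xi$, with $\xi$ uniform in the unit ball. The polynomials $\pi_i$ are bounded on this ball. So every test has modulus at least $|\Delta(P,Q,\xi)|/C_1$, for a constant $C_1$. Put $\Lambda=\omega(r)^{-1/N_0}$. By enlarging $C$, we may assume that $\Lambda\ge2$ and that $\Lambda$ bounds $\norm{Q}$ and the coefficients of $P$. Then Theorem~\ref{thm:rate} applies unless $|\Delta(P,Q,\xi)|<C_1/\Lambda$.

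For a nonzero polynomial of degree at most $D$, the subset of the unit ball on which its modulus is below $t$ has volume at most $C_2t^{1/D}$, where $C_2$ depends on the polynomial. This is the multivariate Remez inequality \citep{bg}. The result follows with $c=1/(N_0D)$, where $D$ is the degree of $\Delta$.
\end{proof}

\begin{remark}
For a $C^{m+1}$ function, the failure probability is bounded by a constant times a positive power of $r$. Any prescribed $G_0$ becomes regular, almost surely, after an arbitrarily small random perturbation with a density. Convergence from a set of density one is also the natural form of statement for Newton's method at singular roots \citep{griewank}.
\end{remark}

\begin{remark}\label{rem:exc}
The exceptional set cannot be removed in general. Let $G_0$ be nonsingular, and let $E_0$ be nonsingular and indefinite. To leading order, $g_1=-E_0s_0$ and $s_0^\top g_1=-s_0^\top E_0s_0$. So on every sufficiently small sphere around $x_*$, the first denominator changes sign while $g_1\ne0$. Each such sphere contains a starting point at which SR1 breaks down.
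\end{remark}

\subsection{Stability of SR1 with the Standard Safeguards}

Implementations usually skip the update when $|s_k^\top(y_k-G_ks_k)|<\delta\norm{s_k}\norm{y_k-G_ks_k}$ in the original coordinates, for a tiny $\delta$. They also control the step. We consider Armijo backtracking from the unit step, with parameter in $(0,1/2)$. We also consider trust-region methods with a fixed initial radius and exact subproblem solutions, such as Algorithm~6.2 of \citet{nw}. All we require is that a step is accepted, and the radius is not reduced, when the ratio of actual to predicted decrease exceeds a fixed threshold below one.

\begin{corollary}\label{cor:safe}
In the setting of Theorem~\ref{thm:main}, suppose that $G_0\succeq A$. With probability at least $1-C(\omega(r)+\delta)^c$, these safeguarded methods generate the same sequences as Algorithm~\ref{alg} and satisfy (i)--(iii). The constant $C$ may now depend on the parameters of the step control.
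\end{corollary}
\begin{proof}
Repeat the last proof with $\Lambda=(\omega(r)+\delta)^{-1/N}$, for a sufficiently large $N\ge N_0$. We may assume that $\omega(r)+\delta$ is below any fixed positive number. Then (iii) shows that no update is skipped.

Since $Q\succeq0$, the Schur complements $Q_k$ are positive semidefinite \citep[Lemma~1]{ye}. By \eqref{eq:exp1} and (ii), $G_k\succeq(1-O(\omega))I$ for all $k$. Moreover, $\norm{s_k}\asymp\max\{r_k,r_{k+1}\}=O(r)$. Integrating $\nabla h$ along the step gives
\[
f(x_k)-f(x_{k+1})=s_k^\top G_ks_k-\tfrac12\norm{s_k}^2+O(\omega\norm{s_k}^2)\ge(1-O(\omega))\,\tfrac12s_k^\top G_ks_k.
\]
Here $\frac12s_k^\top G_ks_k=-\frac12g_k^\top s_k$ is the predicted decrease. So each unit step lies inside the initial radius, minimizes the model, and passes both acceptance tests.
\end{proof}

\section{A Counterexample for General Smooth Functions}\label{sec:bad}

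We now show that Assumption~\ref{ass} cannot be replaced by smoothness and strong convexity. Our function differs from a quadratic by a term that vanishes to infinite order at the minimizer. \citet{xuhu} used such a perturbation to prescribe a single BFGS trajectory. Ours forces almost all runs at a given scale through the same point.

\begin{theorem}\label{thm:bad}
For every $n\ge2$ and $\varepsilon\in(0,1)$, there are a function $f\in C^\infty(\RR^n)$ and radii $\rho_i\to0$ with the following properties. The Hessian is Lipschitz, $\norm{\nabla^2f-I}\le\varepsilon$ everywhere, and the minimizer is $0$. For almost every symmetric $G_0$ and almost every $\xi$, Algorithm~\ref{alg} started from $(\rho_i\xi,G_0)$ breaks down for all large $i$. In particular, the fraction of starting points in the ball of radius $\rho_i$ that lead to breakdown tends to one.
\end{theorem}
\begin{proof}
Take $t_1>0$ sufficiently small, and let $t_{i+1}=e^{-1/t_i}$ and $\rho_i=t_i^{3/2}$. Let $v_i=e_1$ for odd $i$ and $v_i=e_2$ for even $i$. Put
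\[
c_i=\sum_{l\ge i}t_lv_l,\qquad\Omega_i=\{x:t_i^2\le\norm{x}\le2t_i\}.
\]
Then $c_i\in\Omega_i$. Fix a smooth function $\phi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and define
\[
\chi_i(x)=\phi\Big(\frac{\norm{x}}{2t_i}\Big)-\phi\Big(\frac{2\norm{x}}{t_i^2}\Big),\qquad f(x)=\frac12\norm{x}^2-\sum_{i\ge1}\chi_i(x)\,c_{i+1}^\top x.
\]
The $\chi_i$ have disjoint supports, and $\chi_i=1$ on $\Omega_i$. The derivatives of order $l$ of the $i$-th summand are bounded by $C_lt_{i+1}t_i^{-2l}$, which tends to zero faster than every power of $t_i$. So the sum is smooth and compactly supported, and all its derivatives vanish at $0$. For sufficiently small $t_1$, its Hessian has norm at most $\varepsilon$. Note that
\begin{equation}\label{eq:shift}
\nabla f(x)=x-c_{i+1}\quad\text{on }\Omega_i,\qquad\nabla f(c_i)=t_iv_i.
\end{equation}

Suppose that $(G_0-I,\xi)$ passes the tests \eqref{eq:T1}, and that $X_n^\top e_1$ and $X_n^\top e_2$ are nonzero. These conditions amount to the nonvanishing of a polynomial. By Lemma~\ref{lem:realize}, applied to a suitably rotated cycle, the polynomial is nonzero. So the conditions hold almost everywhere. In the rest of the proof, hidden constants depend on $G_0$ and $\xi$, and $i$ is large.

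We have $x_0=c_{i+1}+\rho_i\xi_i$ with $\xi_i\to\xi$. On the quadratic $\frac12\norm{x-c_{i+1}}^2$, the iterates would be $c_{i+1}+\rho_iX_k(\xi_i)$ for $k\le n$. These points have norm $\asymp\rho_i$, so they lie in $\Omega_i$. By \eqref{eq:shift}, they are also the iterates on $f$. Therefore
\[
G_n=I,\qquad x_{n+1}=c_{i+1},\qquad s_n=-\rho_iX_n(\xi_i).
\]
Write $t=t_{i+1}$ and $v=v_{i+1}$. Then $g_{n+1}=tv$, and so
\[
G_{n+1}=I+\beta vv^\top,\qquad\beta=\frac{t}{s_n^\top v},\qquad|\beta|\asymp\frac{t}{\rho_i}\to0.
\]
The next iterate is
\[
x_{n+2}=c_{i+2}+\frac{\beta t}{1+\beta}\,v.
\]
Its norm is $\asymp t^2/\rho_i$, so it lies in $\Omega_{i+1}$. Thus $g_{n+2}=\beta tv/(1+\beta)$ and $s_{n+1}=-tv/(1+\beta)$, and the update returns $G_{n+2}=I$. Consequently $x_{n+3}=c_{i+2}$. The step $s_{n+2}$ is parallel to $v_{i+1}$, whereas $g_{n+3}=t_{i+2}v_{i+2}$ is nonzero and orthogonal to $v_{i+1}$. The algorithm breaks down. The last assertion follows by dominated convergence.
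\end{proof}

\begin{remark}
Choose one of these matrices with $G_0\succ(1+\varepsilon)I$, and change variables so that it becomes the identity. The new function is strongly convex, has a Lipschitz Hessian, and satisfies $\nabla^2f\preceq L\cdot I=G_0$ with $L=1$. This is the setting of \citet{ye}. Their corrected method converges from every sufficiently close starting point, while the uncorrected method fails from sets of positive measure arbitrarily near $x_*$.
\end{remark}

\section{Discussion}\label{sec:disc}

We first compare rates in the generic case $m=3$. The order $\tau$ is about $1.466$ for $n=2$ and $1.380$ for $n=3$, and $\ln\tau\sim(\ln n)/n$ for large $n$. By Theorem~\ref{thm:rate}(i), accuracy $\epsilon<r$ is reached once
\[
k\ge n+\log_\tau\frac{2\ln(1/\epsilon)}{\ln(1/r)}.
\]
In fixed dimension, the bound of \citet{ye} requires on the order of $\ln(1/\epsilon)/\ln\ln(1/\epsilon)$ iterations. The $\exp(-\Omega(k^2))$ bounds for greedy and random methods \citep{rn-greedy,lyz} require on the order of $\sqrt{\ln(1/\epsilon)}$.

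The number $\tau$ is the classical order of the multivariate secant method, obtained under the assumption that the steps remain in general position \citep[Section~11.3]{or}. \citet{gsw} attained it without that assumption for an adjoint Broyden method, which uses derivatives of the equation being solved. \citet{kmt} obtained a global rate of the slightly larger order $\rho$, where $\rho^n=\rho^{n-1}+1$, for a BFGS method that computes exact extreme generalized eigenpairs of the Hessian. SR1 attains $\tau$ with one gradient and a multiple of $n^2$ arithmetic operations per iteration, because its own dynamics keep the steps in general position.

Our results have three limits. First, the rates just cited for modified methods hold from all admissible initial data, whereas ours excludes a small set. Theorem~\ref{thm:bad} and Remark~\ref{rem:exc} show why restrictions of this kind are needed. Second, we have not optimized the exponents $N_0$ and $N_1$, and the guaranteed radius may shrink very quickly with $n$. Our analysis is in exact arithmetic, and the periodic regime is guaranteed only once the error is of order $r^{n+2}$ when $m=3$. It therefore does not conflict with the observation of \citet{kbs} that computed steps often lack uniform independence. Third, the choice $G_0=L\cdot I$ is covered for an open set of Hessians of full measure, but not for every Hessian.

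\section{Conclusion}\label{sec:conc}

We have shown that the uncorrected SR1 algorithm converges locally from generic initial data whenever some Taylor term of degree at least three is nonzero. We found its exact order, proved that its matrices converge to the Hessian, and identified the periodic pattern of directions behind both facts. Without the Taylor condition, the algorithm can break down from most points of arbitrarily small balls around the minimizer. It remains open whether trust-region SR1 on a strongly convex analytic function reaches the periodic regime from almost every distant starting point.

\begin{thebibliography}{99}
\bibitem[Broyden et~al.(1973)]{bdm} C.~G. Broyden, J.~E. Dennis and J.~J. Mor\'e. On the local and superlinear convergence of quasi-Newton methods. \emph{J. Inst. Math. Appl.}, 12:223--245, 1973.
\bibitem[Brudnyi and Ganzburg(1973)]{bg} Yu.~A. Brudnyi and M.~I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR-Izv.}, 7:345--356, 1973.
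\bibitem[Byrd et~al.(1996)]{bks} R.~H. Byrd, H.~F. Khalfan and R.~B. Schnabel. Analysis of a symmetric rank-one trust region method. \emph{SIAM J. Optim.}, 6:1025--1039, 1996.
\bibitem[Conn et~al.(1991)]{cgt} A.~R. Conn, N.~I.~M. Gould and Ph.~L. Toint. Convergence of quasi-Newton matrices generated by the symmetric rank one update. \emph{Math. Program.}, 50:177--195, 1991.
\bibitem[Griewank(1980)]{griewank} A.~Griewank. Starlike domains of convergence for Newton's method at singularities. \emph{Numer. Math.}, 35:95--111, 1980.
\bibitem[Griewank et~al.(2008)]{gsw} A.~Griewank, S.~Schlenkrich and A.~Walther. Optimal $r$-order of an adjoint Broyden method without the assumption of linearly independent steps. \emph{Optim. Methods Softw.}, 23:215--225, 2008.
\bibitem[Im~Hof(1990)]{imhof} H.-C. Im~Hof. Napier cycles and hyperbolic Coxeter groups. \emph{Bull. Soc. Math. Belg. S\'er. A}, 42:523--545, 1990.
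\bibitem[Jin and Mokhtari(2023)]{jm} Q.~Jin and A.~Mokhtari. Non-asymptotic superlinear convergence of standard quasi-Newton methods. \emph{Math. Program.}, 200:425--473, 2023.
\bibitem[Kelley and Sachs(1998)]{ks} C.~T. Kelley and E.~W. Sachs. Local convergence of the symmetric rank-one iteration. \emph{Comput. Optim. Appl.}, 9:43--63, 1998.
\bibitem[Khalfan et~al.(1993)]{kbs} H.~F. Khalfan, R.~H. Byrd and R.~B. Schnabel. A theoretical and experimental study of the symmetric rank-one update. \emph{SIAM J. Optim.}, 3:1--24, 1993.
\bibitem[Kumada et~al.(2026)]{kmt} J.~Kumada, N.~Marumo and A.~Takeda. Optimal curvature pairs for BFGS: global superlinear and doubly exponential convergence. arXiv:2612.45875.
\bibitem[Lin et~al.(2021)]{lyz} D.~Lin, H.~Ye and Z.~Zhang. Greedy and random quasi-Newton methods with faster explicit superlinear convergence. \emph{NeurIPS}, 34:6646--6657, 2021.
\bibitem[Nocedal and Wright(2006)]{nw} J.~Nocedal and S.~J. Wright. \emph{Numerical Optimization}. Springer, second edition, 2006.
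\bibitem[Ortega and Rheinboldt(1970)]{or} J.~M. Ortega and W.~C. Rheinboldt. \emph{Iterative Solution of Nonlinear Equations in Several Variables}. Academic Press, 1970.
\bibitem[Rodomanov and Nesterov(2021a)]{rn-greedy} A.~Rodomanov and Yu.~Nesterov. Greedy quasi-Newton methods with explicit superlinear convergence. \emph{SIAM J. Optim.}, 31:785--811, 2021.
\bibitem[Rodomanov and Nesterov(2021b)]{rn-new} A.~Rodomanov and Yu.~Nesterov. New results on superlinear convergence of classical quasi-Newton methods. \emph{J. Optim. Theory Appl.}, 188:744--769, 2021.
\bibitem[Rodomanov and Nesterov(2022)]{rn-rates} A.~Rodomanov and Yu.~Nesterov. Rates of superlinear convergence for classical quasi-Newton methods. \emph{Math. Program.}, 194:159--190, 2022.
\bibitem[Spellucci(2001)]{spellucci} P.~Spellucci. A modified rank one update which converges Q-superlinearly. \emph{Comput. Optim. Appl.}, 19:273--296, 2001.
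\bibitem[Wang et~al.(2024)]{wfo} S.~Wang, J.~Fadili and P.~Ochs. Global non-asymptotic super-linear convergence rates of regularized proximal quasi-Newton methods on non-smooth composite problems. arXiv:2410.11676.
\bibitem[Xu and Hu(2026)]{xuhu} J.~Xu and J.~Hu. A counterexample to a three-step convergence bound for BFGS with exact line search. arXiv:2611.02719.
\bibitem[Ye et~al.(2021)]{ye} H.~Ye, D.~Lin, Z.~Zhang and X.~Chang. Explicit superlinear convergence rates of the SR1 algorithm. arXiv:2105.07162. See also \emph{Math. Program.}, 199:1273--1303, 2023.
\end{thebibliography}
\end{document}
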